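\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.00in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\val}{\textsf{Val}}
\newcommand{\med}{\operatorname{med}}

\begin{document}

\title{A Short Proof of Concentration in Random Extensive Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arieli and Babichenko showed that in a random two-player game on a deep binary tree, where the bias in the choice of the mover alternates between levels, the equilibrium outcome concentrates around a Pareto efficient point. For a symmetric feasible set, this point approaches the diagonal as the bias vanishes. We give a short, self-contained proof. It uses only medians and one ratio of probabilities that decreases at every level, whichever player is favored. No zero-sum analysis, critical quantile or Lipschitz assumption is needed.
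\end{abstract}

\section{Introduction}
Backward induction repeats a single operation: the mover at a node keeps the continuation that he likes best. When the payoffs at the leaves are independent and identically distributed, it becomes an iteration on probability measures, and one may ask whether a deep game has an almost deterministic outcome.

For alternating zero-sum games the question was answered by Pearl \cite{Pearl}, and extensions to other selection rules and to random trees appear in \cite{DFFG,MS}. There the distribution function of the value is obtained by iterating a map of the unit interval, and one studies the fixed points of this map. Arieli and Babichenko \cite{AB} treated general payoff pairs, for which the marginal distributions no longer satisfy a closed recursion.

We reprove their main result, Theorem 3 of \cite{AB}.\footnote{All numbering and all comparisons refer to the arXiv version of \cite{AB}.} The new ingredient is a potential. Given a point of the plane, multiply the two players' probabilities of doing no better than at this point, and divide by the probability that both do better. This ratio can only decrease as the tree grows.

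\subsection{Application to Bargaining}
A bargaining solution selects a point from every feasible set. The solutions of Nash \cite{Nash} and of Kalai and Smorodinsky \cite{KS} are efficient, symmetric, and invariant under positive affine changes of the utility scales. A solution with these three properties is called \emph{standard}. The theorem of \cite{AB} produces a standard solution that is approximately implemented by a randomly drawn game. We recover this consequence in Section \ref{sec:app}.

\subsection{Outline of the Results}
Let $C\subset\mathbb{R}^2$ be compact and convex with non-empty interior, and let $\mu_0$ be uniform on $C$. For $0\le\varepsilon\le\frac12$, the \emph{hybrid game} $H_n^\varepsilon$ is played on the complete binary tree of depth $n$. Each leaf carries a payoff pair drawn from $\mu_0$. A node at distance $k$ from the leaves belongs to Player 1 with probability $\frac12+\varepsilon$ if $k$ is odd and $\frac12-\varepsilon$ if $k$ is even, and otherwise to Player 2. All draws are independent. Almost surely there are no ties, so there is a unique subgame perfect payoff pair, denoted $\val(H_n^\varepsilon)$.

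\begin{definition}
The value \emph{concentrates around} $w$ if the law of $\val(H_n^\varepsilon)$ converges weakly to $\delta_w$ as $n\to\infty$.
\end{definition}

We write $z\ge z'$ for the coordinatewise order. The point $z$ \emph{dominates} $z'$ if $z\ge z'$ and $z\ne z'$, and \emph{strictly dominates} $z'$ if it is larger in both coordinates. A point of $C$ is \emph{Pareto efficient} if no point of $C$ dominates it.

We define a point $c^\varepsilon$ from the medians of the players' payoffs and prove two facts about it.
\begin{itemize}
\item For $\varepsilon>0$, each player asymptotically gets at least his coordinate of $c^\varepsilon$ (Lemma \ref{lem:below}).
\item For $\varepsilon\ge0$, no point of $C$ strictly dominates $c^\varepsilon$ (Lemma \ref{lem:above}).
\end{itemize}
Concentration, efficiency and the limit $\varepsilon\to0$ then follow by compactness (Theorem \ref{th:main}).

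The one-step estimates \eqref{eq:marg} and \eqref{eq:quad} below are essentially those of \cite{AB}. So are the ideas of following a quantile and a quadrant, and of comparing with $\varepsilon=0$ at a fixed depth. The proof in \cite{AB} first solves the zero-sum game by finding the fixed points of a quartic, and then works with the resulting critical quantile $b^\varepsilon$. To let $\varepsilon\to0$, it analyzes the unbiased game separately and passes from $b^\varepsilon$-quantiles to medians, using a total variation bound and a Lipschitz bound on the Pareto boundary. The potential makes the critical quantile unnecessary, so that one definition and one lemma serve both $\varepsilon>0$ and $\varepsilon=0$, and these steps disappear. The potential was suggested by the inequality $t(1-t)f'(t)\ge f(t)(1-f(t))$ of Moore and Shannon \cite{MoSh} for reliability polynomials, which we do not use.

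Call $C$ \emph{regular} if each of its points is either Pareto efficient or strictly dominated by a point of $C$. The theorem in \cite{AB} is stated for convex sets, but its proof uses regularity (Comment 1 of Section 5 there), which fails for the square $[0,1]^2$. For regular sets our proof consists of Sections \ref{sec:gen} and \ref{sec:proof}. Section \ref{sec:flat} adds a short argument for the remaining convex sets.

\section{General Domains}\label{sec:gen}
Fix $\varepsilon\in[0,\frac12]$, and put $s=2\varepsilon$ and $s_n=(-1)^ns$. Let $\mu_n$ be the law of $\val(H_n^\varepsilon)$. A draw from $\mu_{n+1}$ is obtained by letting one player choose between two independent draws from $\mu_n$. The chooser is Player 1 with probability $(1+s_n)/2$. For a point $(x,y)$ write
\[
F_n=F_n(x)=\mu_n\{z_1\le x\},\qquad G_n=G_n(y)=\mu_n\{z_2\le y\},\qquad Q_n=\mu_n\{z_1>x,\ z_2>y\}.
\]

Player 1 ends up with at most $x$ only if both draws give him at most $x$, or exactly one does and Player 2 chooses. Thus $F_{n+1}\le F_n^2+(1-s_n)F_n(1-F_n)$. Rearranging, and arguing likewise for Player 2, we get
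\begin{equation}\label{eq:marg}
F_{n+1}\le F_n\bigl(1-s_n(1-F_n)\bigr),\qquad G_{n+1}\le G_n\bigl(1+s_n(1-G_n)\bigr).
\end{equation}
The chosen draw lies in the quadrant $\{z_1>x,\ z_2>y\}$ if both draws do. It also lies there if one draw does and the other gives the chooser at most his coordinate of $(x,y)$. These events are disjoint, so
\begin{equation}\label{eq:quad}
Q_{n+1}\ge Q_n\bigl(Q_n+(1+s_n)F_n+(1-s_n)G_n\bigr).
\end{equation}

Let $\med F=\min\{x:F(x)\ge\frac12\}$, and define $c=c^\varepsilon$ by
\[
c_1=\sup_{n\text{ even}}\med F_n,\qquad c_2=\sup_{n\text{ odd}}\med G_n .
\]
Equivalently,
\begin{equation}\label{eq:c}
x<c_1\iff F_n(x)<\tfrac12\text{ for some even }n,\qquad
y<c_2\iff G_n(y)<\tfrac12\text{ for some odd }n.
\end{equation}

\subsection{Payoffs below the medians}
\begin{lemma}\label{lem:below}
If $\varepsilon>0$, then $F_n(x)\to0$ for every $x<c_1$, and $G_n(y)\to0$ for every $y<c_2$.
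\end{lemma}
\begin{proof}
Put $h(t)=t(1-t)$. By \eqref{eq:c} there is an even $n$ with $F_n\le\frac12$. For any such $n$, \eqref{eq:marg} gives $d:=F_n-F_{n+1}\ge s\,h(F_n)\ge0$ and $F_{n+2}-F_{n+1}\le s\,h(F_{n+1})$. Hence
\[
F_n-F_{n+2}\ \ge\ s\bigl(h(F_n)-h(F_{n+1})\bigr)\ =\ sd\,(1-2F_n+d)\ \ge\ sd^2\ \ge\ s^3h(F_n)^2 .
\]
So from this index on, the even terms decrease to a limit $\ell\le\frac12$ with $h(\ell)=0$, that is, to $0$. Each odd term is at most the preceding even term. For $G_n$, exchange the two parities.
\end{proof}

\subsection{Payoffs above the medians}
\begin{lemma}\label{lem:above}
For every $\varepsilon\in[0,\frac12]$, no point of $C$ strictly dominates $c^\varepsilon$.
\end{lemma}
\begin{proof}
Suppose that some point does, and take $(x,y)=c^\varepsilon$. Then $Q_0>0$, because $C$ is the support of $\mu_0$, and so $Q_n>0$ for all $n$ by \eqref{eq:quad}. By \eqref{eq:c}, $F_n\ge\frac12$ for even $n$ and $G_n\ge\frac12$ for odd $n$. Since $G_{n+1}\le2G_n$, we have $F_nG_n\ge\frac18$ for even $n$.

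By \eqref{eq:marg} and \eqref{eq:quad}, $F_{n+1}G_{n+1}\le\alpha_nF_nG_n$ and $Q_{n+1}\ge\beta_nQ_n$, where
\[
\alpha_n=\bigl(1-s_n(1-F_n)\bigr)\bigl(1+s_n(1-G_n)\bigr),\qquad \beta_n=Q_n+(1+s_n)F_n+(1-s_n)G_n .
\]
The terms linear in $s_n$ cancel in the difference:
\[
\beta_n-\alpha_n=(1-s_n^2)(Q_n+F_n+G_n-1)+s_n^2(Q_n+F_nG_n).
\]
Here $Q_n+F_n+G_n-1=\mu_n\{z\le(x,y)\}\ge0$. So if $\varepsilon>0$, then $\beta_n-\alpha_n\ge\gamma Q_n$ with $\gamma=s^2$. If $\varepsilon=0$, the same bound holds with $\gamma=1$: by \eqref{eq:marg}, $F_n$ and $G_n$ are then non-increasing in $n$, so both are always at least $\frac12$.

Also $0<\beta_n\le2$, because $F_n,G_n\le1-Q_n$. Therefore $\alpha_n/\beta_n\le1-\gamma Q_n/2$, and
\begin{equation}\label{eq:pot}
\frac{F_{n+1}G_{n+1}}{Q_{n+1}}\ \le\ \frac{F_nG_n}{Q_n}-\frac{\gamma}{2}\,F_nG_n .
\end{equation}
Thus the non-negative sequence $F_nG_n/Q_n$ never increases, and it drops by at least $\gamma/16$ at every even step. This is impossible.
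\end{proof}

\section{The Hybrid Model}
\begin{theorem}[Arieli and Babichenko]\label{th:main}
For every $\varepsilon\in(0,\frac12]$, the value of $H_n^\varepsilon$ concentrates around a Pareto efficient point $w^\varepsilon$. As $\varepsilon\to0$, the points $w^\varepsilon$ converge to a Pareto efficient point $w^0$. If $C$ is symmetric, then $w^0$ lies on the diagonal, and so $w_1^\varepsilon-w_2^\varepsilon\to0$.
\end{theorem}
The case $\varepsilon=\frac12$ is the alternating game of \cite[Theorem 2]{AB}.

\subsection{Application to Bargaining}\label{sec:app}
The map $C\mapsto w^0$ is the \emph{random extensive form solution} of \cite{AB}.
\begin{corollary}
The random extensive form solution is well defined and standard.
\end{corollary}
\begin{proof}
Theorem \ref{th:main} gives existence, efficiency and symmetry. A positive affine change of the utility scales maps uniform measures to uniform measures and leaves every choice in the game unchanged, which gives invariance.
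\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
For $\varepsilon\in[0,\frac12]$ let $K^\varepsilon=\{z\in C:z\ge c^\varepsilon\}$.

\medskip\noindent\emph{Step 1: $K^\varepsilon$ has at most one point.} Let $C$ be regular; for other $C$ see Proposition \ref{pro:flat}. By Lemma \ref{lem:above}, no point of $K^\varepsilon$ is strictly dominated in $C$, so all its points are Pareto efficient. Two such points would differ in both coordinates, and their midpoint would strictly dominate $c^\varepsilon$, contrary to Lemma \ref{lem:above}.

\medskip\noindent\emph{Step 2: concentration.} Let $\varepsilon>0$. By Lemma \ref{lem:below}, every weak limit point of $(\mu_n)$ is supported on $K^\varepsilon$. As $C$ is compact, $K^\varepsilon$ is a singleton $\{w^\varepsilon\}$ and $\mu_n\Rightarrow\delta_{w^\varepsilon}$. A point of $C$ dominating $w^\varepsilon$ would also belong to $K^\varepsilon$, so $w^\varepsilon$ is Pareto efficient.

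\medskip\noindent\emph{Step 3: the limit.} Let $x<c_1^0$. By \eqref{eq:c}, at $\varepsilon=0$ we have $F_n(x)<\frac12$ for some even $n$. For this fixed $n$, $F_n(x)$ is a polynomial in $\varepsilon$, as one sees by conditioning on the assignment of players to nodes. So the inequality persists for small $\varepsilon$, and \eqref{eq:c} gives $x<c_1^\varepsilon\le w_1^\varepsilon$. The second coordinate is treated in the same way. Hence every limit point of $w^\varepsilon$ as $\varepsilon\to0$ lies in $K^0$. By compactness, $K^0$ is a singleton $\{w^0\}$ and $w^\varepsilon\to w^0$. As in Step 2, $w^0$ is Pareto efficient.

Finally, at $\varepsilon=0$ the medians of $F_n$ and $G_n$ are non-decreasing in $n$ by \eqref{eq:marg}, so $c^0=\lim_n(\med F_n,\med G_n)$. If $C$ is symmetric, then $F_n=G_n$ at $\varepsilon=0$, so $c^0$ is on the diagonal. Then $K^0$ is symmetric, and its only point is on the diagonal. \qed

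\subsection{Domains that are not regular}\label{sec:flat}
The next proposition relies only on Section \ref{sec:gen} and gives Step 1 for every convex $C$. It also shows that $w^\varepsilon=c^\varepsilon$. In particular, $w^0$ is the limit of the marginal medians of the unbiased game, as in \cite[Propositions 5 and 6]{AB}.

\begin{proposition}\label{pro:flat}
$K^\varepsilon\subseteq\{c^\varepsilon\}$ for every $\varepsilon\in[0,\frac12]$.
\end{proposition}
\begin{proof}
At step $n$, a draw $z$ is chosen over an independent draw with probability $\lambda_n(z)/2$, where
\[
\lambda_n(z)=(1+s_n)F_n(z_1)+(1-s_n)G_n(z_2)\le2 .
\]
Either of the two draws may be chosen, so $d\mu_{n+1}=\lambda_n\,d\mu_n$. Hence $\mu_n$ has density $\rho_n=\lambda_0\cdots\lambda_{n-1}$ with respect to $\mu_0$, and each factor is non-decreasing in both coordinates.

Suppose that $w\in K^\varepsilon$ and $w_2>c_2$. (For $w_1>c_1$, exchange the players and the parities.) Then $w$ maximizes the first coordinate over $C$. Otherwise, moving slightly from $w$ toward a point of $C$ with a larger first coordinate would give a point that strictly dominates $c$. So $w$ dominates every point of $L=\{z\in C:z_2\le c_2\}$. By \eqref{eq:c}, $\mu_n(L)\ge\frac12$ for odd $n$.

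Let $Tz=w+\theta(z-w)$, with $\theta\in(0,1)$ so small that $TL\subset\{z_2>c_2\}$. The map $T$ sends $C$ into $C$ and multiplies areas by $\theta^2$. For all $z,v\in L$,
\[
z\le Tz\le T^2z\qquad\text{and}\qquad z_2<(Tv)_2<(T^2z)_2 .
\]
Let $n$ be odd, so that $1-s_n\ge1$. The first relation gives $\mu_n(TL)\ge\theta^2\mu_n(L)\ge\theta^2/2$. The two relations together give, for $z\in L$,
\[
\lambda_n(T^2z)\ \ge\ \lambda_n(z)+\mu_n(TL)\ \ge\ (1+\theta^2/4)\,\lambda_n(z).
\]
For even $n$ we still have $\lambda_n(T^2z)\ge\lambda_n(z)$. Multiplying these bounds, we obtain
\[
1\ \ge\ \mu_{2k+1}(T^2L)\ =\ \theta^4\int_L\rho_{2k+1}(T^2z)\,d\mu_0(z)\ \ge\ \tfrac12\,\theta^4(1+\theta^2/4)^k
\]
for every $k$, a contradiction.
\end{proof}

\section{Discussion}
\textbf{1. Other domains and distributions.} Theorem \ref{th:main} also holds in the wider setting of \cite[Section 5]{AB}, without the Lipschitz condition imposed there. Let $\mu_0$ be any probability measure with atomless marginals and compact support $C$. Assume that $C$ is regular and that its set of Pareto efficient points is connected. For the last assertion of the theorem, assume that $\mu_0$ is symmetric.

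Only the midpoint in Step 1 has to be replaced. If $w,w'\in K^\varepsilon$ are efficient and $w_1<w_1'$, connectedness gives an efficient $v$ with $w_1<v_1<w_1'$. Since $w'$ does not dominate $v$, we have $v_2>w_2'$. So $v$ strictly dominates $c^\varepsilon$, contrary to Lemma \ref{lem:above}.

\medskip\noindent\textbf{2. Arbitrary biases.} The derivation of \eqref{eq:pot} with $\gamma=s_n^2$ uses neither the alternation nor the choice of the point. Hence, for any sequence of biases $s_n\in[-1,1]$ and any $(x,y)$ with $Q_0>0$,
\[
\sum_{n\ge0}s_n^2\,F_n(x)\,G_n(y)\ \le\ \frac{2}{Q_0}.
\]
Thus a bias in either direction makes it unlikely, for at least one player, to fall short of a given interior point. The role of alternation, in Lemma \ref{lem:below}, is to ensure that a player who has secured a payoff level keeps it.

\end{document}
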